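\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
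\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}

\title{Torsion exceptional sheaves on smooth projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify torsion exceptional sheaves on an arbitrary smooth complex projective surface. Each of them arises from a line bundle on a $(-1)$-curve through spherical twists along $(-2)$-curves, pull-backs along blow-ups, and tensor products with line bundles. The corresponding statement for complexes is false.
\end{abstract}
\subjclass[2020]{14F08, 14J26, 32Q65}
\keywords{derived categories, exceptional sheaves, spherical twists, negative curves}
\maketitle

\section{Introduction}
\noindent The ground field is $\bC$. Let $X$ be a smooth projective surface and $D(X)$ its bounded derived category of coherent sheaves. An object $\EE\in D(X)$ is \emph{exceptional} if $\RHom(\EE,\EE)\cong\bC$. The basic example of a torsion exceptional sheaf is a line bundle on a $(-1)$-curve, and by Kuleshov and Orlov \cite{KO} a del Pezzo surface carries no others.

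More negative curves give more examples. A line bundle on a $(-2)$-curve defines an autoequivalence of $D(X)$, its spherical twist. The action of these twists on exceptional objects was determined for the Hirzebruch surface $\bF_2$ in \cite{OU,IOU}. Cao and Jiang \cite[Theorem 1.2]{CJ} proved that twists produce all torsion exceptional sheaves from the basic ones when $X$ is a weak del Pezzo surface of degree at least three whose $(-2)$-curves form configurations of type $A$. They also obtained this conclusion on an arbitrary surface \cite[Theorem 1.4]{CJ}, provided that the support consists of a single $(-1)$-curve of multiplicity one and disjoint chains of at most six $(-2)$-curves, each chain meeting the $(-1)$-curve at most once.

A second source of examples is the pull-back along a blow-up, which puts curves of arbitrarily negative self-intersection into the support. For structure sheaves of effective divisors, Hochenegger and Ploog \cite[Theorem C]{HP} showed that blow-ups and twists account for all exceptional examples. Such sheaves were also treated by Zhang \cite[Theorem 9.1]{Z} on weak del Pezzo surfaces of degree at least two. General restrictions on curves which support an admissible subcategory were found by Pirozhkov \cite{Pir}.

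We prove a classification with no hypothesis on the surface, the support, or the multiplicities.

\begin{thm}\label{main1}
Let $\EE$ be a torsion exceptional sheaf on a smooth projective surface $X$. Then there is a sequence
$$(X_0,\EE_0),\ (X_1,\EE_1),\ \ldots,\ (X_l,\EE_l)=(X,\EE)$$
of smooth projective surfaces with torsion exceptional sheaves, such that $\EE_0$ is a line bundle on a $(-1)$-curve and each step has one of the following forms:
\begin{enumerate}
\item[(T)] $X_i=X_{i-1}$ and $\EE_i\cong T_{\OO_C(q)}(\EE_{i-1})$ for a $(-2)$-curve $C$ and an integer $q$;
\item[(B)] $\sigma\colon X_i\to X_{i-1}$ is the blow-up of a point, with exceptional curve $D$, and $\EE_i\cong\sigma^*\EE_{i-1}\otimes\OO_{X_i}(kD)$ for an integer $k$.
\end{enumerate}
\end{thm}

\begin{remark}
Conversely, every sheaf obtained by these operations is torsion and exceptional. Neither operation can be omitted (Example \ref{ex both}), and the theorem fails for exceptional complexes with one-dimensional support (Example \ref{ex complex}). The latter example uses a $(-3)$-curve, so it has no bearing on \cite[Conjecture 1.1]{CJ}, which concerns weak del Pezzo surfaces.
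\end{remark}

\begin{cor}\label{main cor}
Let $\EE$ be a torsion exceptional sheaf on a smooth projective surface $X$.
\begin{enumerate}
\item If $K_X\cdot C\leq0$ for every curve $C\subset\supp(\EE)$, then steps of type \textup{(T)} suffice.
\item If $\kappa(X)\geq0$, then steps of type \textup{(B)} suffice. Thus $\EE$ is a line bundle on the total transform of a $(-1)$-curve.
\item We have $K_X\cdot c_1(\EE)=-1$, and all components of $\supp(\EE)$ are smooth rational curves.
\item If $X$ is rational, then $\EE$ belongs to a full exceptional collection.
\end{enumerate}
Moreover, the first Chern classes of torsion exceptional sheaves are exactly the classes obtained from $(-1)$-curves by reflections in $(-2)$-curves and pull-backs along blow-ups.
\end{cor}

Part (1) contains both theorems of \cite{CJ}, and its proof is short. Most of our work goes into curves with $K_X\cdot C>0$, and it is summarized by the following numerical statement.

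\begin{thm}\label{main2}
Let $\EE$ be a torsion exceptional sheaf on a smooth projective surface $X$. Then $X$ contains a $(-1)$-curve $D$ with $c_1(\EE)\cdot D\leq0$ or a $(-2)$-curve $C$ with $c_1(\EE)\cdot C<0$.
\end{thm}

Here is the plan of the proof. Section \ref{section curve} shows that either curve in Theorem \ref{main2} allows us to undo one step. To find such a curve, we deform the complex structure near $\supp(\EE)$ while keeping one chosen curve $C$. The sheaf follows the deformation, and all other components of its support become $(-1)$-curves. In this situation its first Chern class can be computed exactly (Section \ref{section deformation}). The new $(-1)$-curves need not lie on a deformation of the compact surface $X$, but they are symplectic spheres in $X$. Pseudoholomorphic curves therefore let us compare the spheres arising from different choices of $C$. In Section \ref{section classification} we take a symplectic $(-1)$-sphere of least area orthogonal to $c_1(\EE)$ and show that its class is that of a $(-1)$-curve on $X$.

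Several ideas here have precedents. Twisting by a line bundle of extremal degree on a $(-2)$-curve is in the spirit of \cite{IU,OU}, and deformation to a surface with fewer negative curves is used in \cite{IOU}. Almost complex structures preserving a given negative curve are studied by McDuff and Opshtein \cite{MO}. The use of an exceptional class of least area is modeled on Pinsonnault \cite{Pin}.

\medskip
\noindent{\bf Notation and Conventions.}
The letter $X$ denotes a connected smooth projective surface. The letter $S$ denotes a \emph{complex surface}, by which we mean a two-dimensional complex manifold, possibly non-compact. Curves are compact, reduced, and irreducible. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. A \emph{torsion sheaf} on $S$ is a coherent sheaf with compact support of dimension at most one. It is \emph{pure} if it has no nonzero subsheaf with finite support. For a torsion sheaf $\EE$, we write $c_1(\EE)$ for the effective divisor $\sum r_CC$, where $r_C$ is the generic length of $\EE$ along $C$, and also for its homology class. We put $h^i(\EE,\FF)=\dim\Ext^i(\EE,\FF)$ and $\chi=\sum(-1)^ih^i$.

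\section{Preliminaries}

\subsection{Torsion sheaves on complex surfaces}
The Ext groups between torsion sheaves $\EE,\FF$ on $S$ are finite-dimensional and depend only on a neighborhood of the supports. As the supports are compact, Serre duality \cite{RR} takes the usual form
$$\Ext^i(\EE,\FF)^*\cong\Ext^{2-i}(\FF,\EE\otimes\omega_S).$$
We also have the Riemann--Roch formula
\begin{equation}\label{eq RR}
\chi(\EE,\FF)=-c_1(\EE)\cdot c_1(\FF).
\end{equation}
Indeed, by d\'evissage it is enough to take for $\EE$ the structure sheaf of a point or of a curve, and then the Koszul resolution gives the formula.

A pure torsion sheaf is locally the cokernel of an injective map between free modules of equal rank. A torsion exceptional sheaf $\EE$ is pure. Otherwise there would be a nonzero composite $\EE\to\OO_x\to\EE$, which forces $\EE\cong\OO_x$, and $\OO_x$ is not exceptional. By \eqref{eq RR}, we have $c_1(\EE)^2=-1$.

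\subsection{Spherical twists and blow-ups}\label{subsection operations}
Let $\SSS$ be a line bundle on a $(-2)$-curve in $X$. The twist $T_\SSS$ of Seidel and Thomas \cite{ST} is an autoequivalence of $D(X)$, and there are exact triangles
$$\RHom(\SSS,\EE)\otimes\SSS\to\EE\to T_\SSS\EE,\qquad
T_\SSS^{-1}\EE\to\EE\to\RHom(\EE,\SSS)^*\otimes\SSS.$$

Let $\sigma\colon X\to X'$ contract a $(-1)$-curve $D$. By Orlov \cite{O}, the derived pull-back $\sigma^*$ is fully faithful, and its image consists of the objects $\EE$ with $\RHom(\EE,\OO_D(-1))=0$. An object with support of dimension at most one is a pure torsion sheaf if and only if all its derived fibers lie in degrees $-1$ and $0$. Hence $\EE'\in D(X')$ is a torsion exceptional sheaf if and only if $\sigma^*\EE'$ is.

\subsection{Rigid sheaves}
A sheaf $\RR$ is \emph{rigid} if $h^1(\RR,\RR)=0$. We need the following form of Mukai's lemma (cf.\ \cite[2.2]{KO}).

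\begin{lem}\label{lem Mukai}
Let $0\to\GG_1\to\RR\to\GG_2\to0$ be an extension of pure torsion sheaves on $S$, with class $\xi$. Suppose that $\RR$ is rigid and that the supports of $\GG_1$ and $\GG_2$ have no common component. Then $\GG_1$ and $\GG_2$ are rigid, and the map
$$\Hom(\GG_1,\GG_1\otimes\omega_S)\oplus\Hom(\GG_2,\GG_2\otimes\omega_S)\to\Ext^1(\GG_2,\GG_1\otimes\omega_S)$$
sending $(\phi,\psi)$ to $\phi\xi-\xi\psi$ is surjective.
\end{lem}

\begin{proof}
Let $\LL$ be $\OO_S$ or $\omega_S$. In both cases $h^1(\RR,\RR\otimes\LL)=0$. The complex $\Phi$ of derived homomorphisms preserving the filtration fits into exact triangles
\begin{gather*}
\Phi\to\RHom(\RR,\RR\otimes\LL)\to\RHom(\GG_1,\GG_2\otimes\LL),\\
\RHom(\GG_2,\GG_1\otimes\LL)\to\Phi\to\bigoplus_{i=1,2}\RHom(\GG_i,\GG_i\otimes\LL).
\end{gather*}
For $i\neq j$, the sheaf $\sExt^k(\GG_i,\GG_j)$ vanishes unless $k=1$, and it has finite support. So $\RHom(\GG_i,\GG_j\otimes\LL)$ is concentrated in degree one. The first triangle gives $H^1(\Phi)=0$, and the second then gives both assertions.
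\end{proof}

The first part of the next lemma is proved in the same way in \cite[Section 2.2]{CJ}.

\begin{lem}\label{lem support}
Let $\RR$ be a pure rigid torsion sheaf on $S$.
\begin{enumerate}
\item Every curve $C\subset\supp(\RR)$ satisfies $C^2<0$.
\item Distinct $(-1)$-curves in $\supp(\RR)$ are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
For a union $Z$ of components of $\supp(\RR)$, let $\RR_Z\subset\RR$ be the largest subsheaf supported on $Z$. The quotient is pure and is supported on the remaining components. So $\RR_Z$ is rigid by Lemma \ref{lem Mukai}. In particular $0<\chi(\RR_C,\RR_C)=-c_1(\RR_C)^2$, which proves (1).

Suppose that two $(-1)$-curves $D_1,D_2$ in the support meet at $x$. Replacing $\RR$ by $\RR_{D_1\cup D_2}$, we are in the situation of Lemma \ref{lem Mukai} with $\supp(\GG_i)=D_i$. The stalk $M=\sExt^1(\GG_2,\GG_1)_x$ is nonzero, by Nakayama's lemma applied to a minimal free resolution of $(\GG_2)_x$. Trivialize $\omega_S$ near $x$. Then $M$ is a direct summand of $\Ext^1(\GG_2,\GG_1\otimes\omega_S)$, so every element of $M$ has the form $\phi\xi_x-\xi_x\psi$.

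Choose $\phi,\psi$ with $\xi_x=\phi\xi_x-\xi_x\psi$. Since $\omega_S$ has negative degree on $D_i$ and $\GG_i$ is pure, we have $\Hom(\GG_i,\GG_i\otimes\omega_S^k)=0$ for $k\gg0$. Hence $\phi$ and $\psi$ act on $M$ by commuting nilpotent operators. It follows that $\xi_x=0$, and then $M=0$, a contradiction.
\end{proof}

\subsection{Exceptional classes}\label{subsection classes}
Fix an ample divisor $H$ on $X$ and a K\"ahler form $\eta$ representing it. We identify $H_2(X,\bR)$ with $H^2(X,\bR)$. An almost complex structure $J$ on $X$ is \emph{tame} if $\eta(v,Jv)>0$ for all nonzero tangent vectors $v$. This is an open condition, and every tame $J$ has canonical class $K_X$. A \emph{$J$-curve} is the image of a somewhere injective $J$-holomorphic map from a compact connected Riemann surface. It is a \emph{$J$-sphere} if the source is $\bP^1$. Every $J$-curve $R$ has positive area $H\cdot R$, and every embedded symplectic sphere is a $J$-sphere for some tame $J$.

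\begin{thm}[Gromov, McDuff]\label{thm J}
Let $J$ be any tame almost complex structure on $X$.
\begin{enumerate}
\item Distinct $J$-curves have nonnegative intersection number, which is zero only if they are disjoint.
\item A $J$-sphere $R$ satisfies $R^2+K_X\cdot R\geq-2$, with equality if and only if it is embedded.
\item Let $A$ be the class of an embedded symplectic sphere with $A^2\in\{-1,0\}$. Then $A=R_1+\cdots+R_l$ for some $J$-spheres $R_i$, not necessarily distinct. If $A^2=0$, they can be chosen so that their union contains any given point of $X$.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Section 2.6]{MS}. For generic $J$, part (3) is proved in \cite{M}; see also \cite[Chapters 5 and 6]{W}. It extends to all tame $J$ by Gromov compactness \cite[Chapter 5]{MS}.

\begin{definition}
An \emph{exceptional class} is the class of an embedded symplectic sphere of self-intersection $-1$ in $(X,\eta)$.
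\end{definition}

An exceptional class $E$ satisfies $K_X\cdot E=-1$. By Theorem \ref{thm J}(3) for the given complex structure, it is the class of an effective divisor on $X$.

\begin{lem}\label{lem area}
Let $E$ be an exceptional class and $A$ the class of an embedded symplectic sphere. If $E\cdot A<0$, then $E=A$ or $H\cdot A<H\cdot E$. In particular, distinct exceptional classes have nonnegative intersection number.
\end{lem}

\begin{proof}
Choose a tame $J$ making the sphere in class $A$ holomorphic, and write $E$ as a sum of $J$-spheres. By Theorem \ref{thm J}(1), the given sphere is one of the summands. This proves the first assertion, and the second follows by symmetry.
\end{proof}

\section{Examples}
\noindent The following examples show the scope and the limits of Theorem \ref{main1}. They are not used in the proofs.

\begin{example}\label{ex both}
Take a line and a smooth conic meeting transversally in $\bP^2$. Blow up three general points of the line and five general points of the conic. We get a $(-2)$-curve $C$ and a $(-1)$-curve $D$ with $C\cdot D=2$. The exceptional object $\EE'=T_{\OO_C}(\OO_D)$ is an extension
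$$0\to\OO_D\to\EE'\to\OO_C^{\oplus2}\to0.$$
Blow up a point of $C\setminus D$, and let $\EE$ be the pull-back of $\EE'$. Its support contains a $(-3)$-curve, so it cannot be obtained by steps (T) alone. It needs two generators at a general point of that curve. Hence it is not a line bundle on any divisor, and it cannot be obtained by steps (B) alone.
\end{example}

\begin{example}
Let $C$ be the negative section and $f$ a fiber of $\bF_3$. When $\bF_3$ is deformed to $\bF_1$, the class $C+f$ becomes that of the $(-1)$-curve. Nevertheless $\bF_3$ has no torsion exceptional sheaf, by Theorem \ref{main2}. So a degeneration of a $(-1)$-curve need not support such a sheaf.
\end{example}

\begin{example}\label{ex complex}
Blow up a point of an abelian surface, and then a point of the exceptional curve. The resulting surface has a $(-2)$-curve $C$ and a $(-1)$-curve $A$ with $C\cdot A=1$. The exceptional object $T_{\OO_C}^2(\OO_A)$ has first Chern class $A$, and its cohomology sheaf in degree one is $\OO_C$. Let $X$ be the blow-up at a point $x\in C\setminus A$, with exceptional curve $B$, and let $\GG$ be the pull-back of this object. Then $\RHom(\GG,\OO_B(-1))=0$. The complex
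$$W=\RHom(\OO_B(-1),\GG)\cong\RHom(\GG,\OO_B(-2))^*[-2]$$
is nonzero because $x$ lies in the support of $T_{\OO_C}^2(\OO_A)$. Its Euler characteristic is $-A\cdot B=0$. The mutation $\MM$, defined by the triangle
$$\MM\to\OO_B(-1)\to W^*\otimes\GG,$$
is therefore an exceptional object with one-dimensional support and first Chern class $B$.

For every integer $j$ we have $\chi(\MM,\OO_B(j))=1$ and $\chi(\GG,\OO_A(j))=1$. Hence
$$\RHom(\MM,\OO_B(j))\neq0,\qquad \RHom(\MM,\OO_A(j))\cong W\otimes\RHom(\GG,\OO_A(j))[1]\neq0.$$
The only $(-1)$-curves on $X$ are the disjoint curves $A$ and $B$. So $\MM$ is not a shift of a line bundle on a $(-1)$-curve, and no tensor product of $\MM$ with a line bundle descends to a blow-down. As $X$ has no $(-2)$-curve, $\MM$ cannot be obtained by the operations (T) and (B), even if shifts and inverse twists are allowed.
\end{example}

\section{Torsion exceptional sheaves along a rational curve}\label{section curve}
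\noindent Let $\EE$ be a torsion exceptional sheaf on a complex surface $S$, put $e=c_1(\EE)$, and let $C\subset S$ be a smooth rational curve. We compare $\EE$ with line bundles on $C$.

Since $\EE$ is pure, a nonzero map $\OO_C(a)\to\EE$ is injective. Suppose that such a map exists. Composing with it, and using $h^0(\EE,\EE)=1$ and $h^0(\EE,\EE\otimes\omega_S)=0$, we obtain
\begin{align}
&\Hom(\EE,\OO_C(a))=0\quad\text{unless }\EE\cong\OO_C(a),\label{eq simple}\\
&\Hom(\EE,\OO_C(a)\otimes\omega_S)=0.\label{eq unobstructed}
\end{align}
If $C$ has multiplicity $r>0$ in $e$, then $\sHom(\OO_C,\EE)$ is a nonzero vector bundle on $C$ of rank at most $r$. Let $a_C$ be the largest degree of its line bundle summands. Then
\begin{equation}\label{eq top}
0<h^0(\OO_C(a_C),\EE)\leq r,\qquad h^0(\OO_C(a_C+1),\EE)=0.
\end{equation}

\begin{lem}\label{lem bound}
If a smooth rational curve $C$ has multiplicity $r>0$ in $e$, then $-e\cdot C\leq r$.
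\end{lem}

\begin{proof}
By \eqref{eq unobstructed} and Serre duality, $h^2(\OO_C(a_C),\EE)=0$. So \eqref{eq top} gives $-e\cdot C=\chi(\OO_C(a_C),\EE)\leq r$.
\end{proof}

\begin{lem}\label{lem -1}
Let $D$ be a $(-1)$-curve on $S$.
\begin{enumerate}
\item If $e\cdot D<0$, then $\EE$ is a line bundle on $D$.
\item Suppose that $S=X$ is projective and $e\cdot D=0$. Let $\sigma\colon X\to X'$ contract $D$. Then $\EE\cong\sigma^*\EE'\otimes\OO_X(kD)$ for an integer $k$ and a torsion exceptional sheaf $\EE'$ on $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D\not\subset\supp(\EE)$, then $e\cdot D\geq0$, with equality only if $D$ is disjoint from the support. Both assertions are clear in this case.

Suppose that $D\subset\supp(\EE)$ and that $\EE$ is not a line bundle on $D$. Put $a=a_D$. By \eqref{eq simple} we have $h^0(\EE,\OO_D(a))=0$, and by \eqref{eq top} we have
$$h^2(\EE,\OO_D(a))=h^0(\OO_D(a+1),\EE)=0.$$
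Thus $e\cdot D=h^1(\EE,\OO_D(a))\geq0$, which proves (1). If equality holds, then $\RHom(\EE((a+1)D),\OO_D(-1))=0$, and (2) follows from Subsection \ref{subsection operations}.
\end{proof}

\begin{lem}\label{lem -2}
Suppose that $S=X$ is projective, and let $C$ be a $(-2)$-curve. Then $\EE\cong T_{\OO_C(q)}(\EE')$ for an integer $q$ and a torsion exceptional sheaf $\EE'$ with $c_1(\EE')=e+(e\cdot C)C$ as divisors.
\end{lem}

\begin{proof}
Let $\GG$ be the vector bundle on $C$ obtained from $\EE\otimes\OO_C$ by dividing out its torsion. Let $q$ be the least degree of a line bundle summand of $\GG$. If $\GG=0$, that is, if $C\not\subset\supp(\EE)$, take any $q$. Put $\SSS=\OO_C(q)$.

By the choice of $q$, the map $\EE\to\Hom(\EE,\SSS)^*\otimes\SSS$ is surjective. Moreover $h^2(\EE,\SSS)=h^0(\SSS,\EE)=0$. This is clear if $\GG=0$, and otherwise it follows from \eqref{eq simple}, since $\SSS$ is not exceptional. The triangle defining $\EE'=T_\SSS^{-1}\EE$ now shows that $\EE'$ is a sheaf, and it gives an exact sequence
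$$0\to\Ext^1(\EE,\SSS)^*\otimes\SSS\to\EE'\to\EE\to\Hom(\EE,\SSS)^*\otimes\SSS\to0.$$
Hence $c_1(\EE')=e-\chi(\EE,\SSS)C=e+(e\cdot C)C$.
\end{proof}

\section{Deformations of a neighborhood of the support}\label{section deformation}
\noindent Throughout this section, $\EE$ is a torsion exceptional sheaf on $X$ and $e=c_1(\EE)$. We keep the K\"ahler form of Subsection \ref{subsection classes}.

\begin{prop}\label{prop deformation}
Let $C$ be a curve on $X$, or the empty set. There exist a tame almost complex structure $J$ on $X$, an open set $V\supset C$ on which $J$ is integrable, and a torsion exceptional sheaf $\FF$ on the complex surface $(V,J)$, such that
\begin{enumerate}
\item if $C$ is nonempty, it is still a curve in $(V,J)$, with the same class;
\item $c_1(\FF)$ has class $e$ in $H_2(X,\bR)$;
\item every component of $\supp(\FF)$ other than $C$ is a $(-1)$-curve.
\end{enumerate}
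\end{prop}

\begin{proof}
Let $\Gamma$ be the effective divisor $c_1(\EE)$, regarded as a subscheme, and put $Z=\supp(\EE)\cup C$. Let $\Theta$ be the sheaf of holomorphic vector fields on $X$ tangent to $C$.

\medskip
\noindent{\bf Step 1.} \emph{A family of complex surfaces.}
On each component of $\Gamma$ choose a smooth point of $Z$. Around these points choose disjoint coordinate bidiscs $\{|z|<3,\ |w|<2\}$, each meeting $Z$ exactly in $\{w=0\}$. The equations $z=0$ define an ample Cartier divisor $P$ on $\Gamma$. For $k\gg0$ we have $H^1(\Theta|_\Gamma(kP))=0$, so the connecting map
$$H^0\bigl(\Theta|_\Gamma(kP)/\Theta|_\Gamma\bigr)\to H^1(\Theta|_\Gamma)$$
is surjective. Hence there are vector fields $v_1,\ldots,v_s$ whose principal parts span $H^1(\Theta|_\Gamma)$. We may take each $v_k$ to be defined on one of the bidiscs, tangent to $C$, and of the form $z^{-i}w^j\partial_z$ or $z^{-i}w^j\partial_w$. We set it equal to zero on the other bidiscs.

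Let $U\subset X$ be the complement of the compact sets $\{1\leq|z|\leq2,\ |w|=1\}$, one in each bidisc. Then $U$ contains $Z$, and the regions $\{1\leq|z|\leq2,\ |w|<1\}$ are closed in $U$. Choose a smooth function $\rho(z)$ which equals $1$ near $\{|z|\leq1\}$ and $0$ near $\{|z|\geq2\}$. Let $B\subset\bC^s$ be a small ball around $0$, with coordinates $b_1,\ldots,b_s$. Define an almost complex structure on $\UU=U\times B$ as follows. Over the above regions, its $(0,1)$-tangent bundle is spanned by
$$\partial_{\bar z}+\frac{\partial\rho}{\partial\bar z}\sum_kb_kv_k,\qquad\partial_{\bar w},\qquad\partial_{\bar b_1},\ \ldots,\ \partial_{\bar b_s}.$$
Elsewhere it is the product structure. The coefficients of the first field are holomorphic in $w$ and $b$, so these fields commute. By the Newlander--Nirenberg theorem, $\UU$ is a complex manifold. The projection $p\colon\UU\to B$ is a holomorphic submersion. We denote its fibers by $U_b$, so that $U_0=U$.

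Since the $v_k$ are tangent to $C$, the set $C\times B$ is a complex hypersurface in $\UU$, or is empty. The pair $(\UU,C\times B)$ is locally a product over $B$, because the structure was changed only away from the singular points of $C$. Thus we have a locally split exact sequence
\begin{equation}\label{eq KS}
0\to\Theta_{\UU/B}\to\Theta_\UU\to p^*T_B\to0,
\end{equation}
where $\Theta_\UU$ consists of the vector fields tangent to $C\times B$, and $\Theta_{\UU/B}$ of the vertical ones among them.

\medskip
\noindent{\bf Step 2.} \emph{Deformation of the sheaf.}
After tensoring $\EE$ with a sufficiently ample line bundle, we may assume that $H^1(\EE)=0$ and that there is an exact sequence
$$0\to\KK\to\OO_U^{\oplus N}\to\EE\to0.$$
The sheaf $\KK$ is locally free since $\EE$ is pure. From $H^1(\EE)=\Ext^2(\EE,\EE)=0$ we get $\Ext^1(\KK,\EE)=0$.

By Pourcin's theorem \cite{Po}, the quotients of $\OO_\UU^{\oplus N}$ that are flat and have proper support over the base are represented by a complex space over $B$. The obstructions to lifting our quotient along small extensions of Artinian spaces over $B$ lie in $\Ext^1(\KK,\EE)$. So this space is smooth over $B$ at the given point, and it has a local section there. After shrinking $B$, we obtain an exact sequence
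$$0\to\widetilde\KK\to\OO_\UU^{\oplus N}\to\widetilde\EE\to0$$
extending the given one, where $\widetilde\EE$ is flat with proper support over $B$ and $\widetilde\KK$ is locally free. By semicontinuity we may assume that all fibers $\EE_b$ of $\widetilde\EE$ are torsion exceptional sheaves. The determinant of the first map defines a divisor $\widetilde\Gamma\subset\UU$, proper over $B$, with fibers $\Gamma_b=c_1(\EE_b)$. In particular all $\Gamma_b$ have class $e$.

\medskip
\noindent{\bf Step 3.} \emph{Surjectivity of the Kodaira--Spencer map.}
Restricting \eqref{eq KS} to $\Gamma_b$ gives a connecting map
$$\kappa_b\colon T_bB\to H^1(\Theta_{\UU/B}|_{\Gamma_b}).$$
Along $U_0$ we have $\bar\partial(\partial_{b_k})=-v_k\bar\partial\rho$. So, near $\Gamma$, the vector $\partial_{b_k}$ has the holomorphic lift $\partial_{b_k}+\rho v_k$ away from $\{z=0\}$, and the holomorphic lift $\partial_{b_k}+(\rho-1)v_k$ on the bidiscs. Their difference is $v_k$. Hence $\kappa_0(\partial_{b_k})$ is, up to sign, the class of the principal part of $v_k$, and $\kappa_0$ is surjective.

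The fibers of $\widetilde\Gamma\to B$ have dimension one, so $R^1p_*$ is right exact on coherent sheaves on $\widetilde\Gamma$ and commutes with restriction to points. The maps $\kappa_b$ are therefore the fibers of a map of coherent sheaves $T_B\to R^1p_*(\Theta_{\UU/B}|_{\widetilde\Gamma})$. By Nakayama's lemma we may shrink $B$ so that every $\kappa_b$ is surjective.

\medskip
\noindent{\bf Step 4.} \emph{The support for general $b$.}
Let $Y\to\widetilde\Gamma_{\mathrm{red}}$ be a resolution of singularities. Choose a regular value $b$ of the proper map $Y\to B$, such that the singular locus of $\widetilde\Gamma_{\mathrm{red}}$ meets $U_b$ in a finite set. Such points are dense in $B$.

Let $R\neq C$ be a component of $\Gamma_b$. It is the image of a connected component of the smooth curve $Y_b$. Over a small ball around $b$, take the connected component of $Y$ containing that curve. Its image is a hypersurface $\widetilde R$ with $\widetilde R\cap U_b=R$. This equality holds as divisors, because $\widetilde\Gamma_{\mathrm{red}}$ is smooth over $B$ at a general point of $R$. Differentiating local equations of $\widetilde R$, we see that the natural map to the normal sheaf of $R$ factors as
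$$\Theta_{\UU/B}|_{\Gamma_b}\to\Theta_\UU|_{\Gamma_b}\to\OO_R(R).$$
The first arrow induces zero on $H^1$, since $\kappa_b$ is surjective. The composite is surjective outside a finite set, since $R\neq C$, so it induces a surjection on $H^1$. Consequently $H^1(\OO_R(R))=0$, and
$$R^2+1-p_a(R)=\chi(\OO_R(R))\geq0.$$
On the other hand $R^2<0$, by Lemma \ref{lem support}(1) applied to $\EE_b$. Thus $R$ is a $(-1)$-curve.

\medskip
\noindent{\bf Step 5.} \emph{Extension to $X$.}
Fix a relatively compact open neighborhood $V$ of $Z$ in $U$, and a smooth function $\tau$ with compact support in $U$ which equals $1$ on $V$. For small $b$, replacing $\sum b_kv_k$ by $\tau\sum b_kv_k$ in Step 1 defines an almost complex structure $J$ on all of $X$. It agrees with that of $U_b$ on $V$. If $b$ is small enough, then $J$ is tame and $\Gamma_b\subset V$. Take such a $b$ as in Step 4, and put $\FF=\EE_b$.
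\end{proof}

\begin{cor}\label{cor nonnegative}
The class $e$ is exceptional. If $C$ is a curve on $X$ with $e\cdot C\geq0$, then there is a tame $J$ such that $C$ is a $J$-curve and $e$ is the class of an embedded $J$-sphere.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop deformation} to the empty set for the first assertion, and to $C$ for the second. Since $e^2=-1$, some component $D$ of $\supp(\FF)$ has $e\cdot D<0$. It is different from $C$, so it is a $(-1)$-curve. By Lemma \ref{lem -1}(1), we have $e=D$.
\end{proof}

When $e\cdot C<0$, the deformed support has the shape seen in Example \ref{ex both}.

\begin{prop}\label{prop negative}
Let $C$ be a curve on $X$, other than a $(-1)$-curve, with $m:=-e\cdot C>0$. Then $C$ is a $(-n)$-curve for some $n\geq2$. The surface $(V,J)$ of Proposition \ref{prop deformation} contains disjoint $(-1)$-curves $D_0,\ldots,D_{n-2}$ such that
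$$e=D_0+m(C+D_1+\cdots+D_{n-2}),\qquad C\cdot D_0=m,\qquad C\cdot D_i=1\quad(i\geq1).$$
\end{prop}

\begin{proof}
Write $c_1(\FF)=rC+\sum_jr_jD_j$ with $r_j>0$. Then $r>0$ because $e\cdot C<0$. The $D_j$ are $(-1)$-curves, and they are disjoint by Lemma \ref{lem support}(2). Put $n=-C^2$ and $d_j=C\cdot D_j$. By Lemma \ref{lem -1}(1),
$$e\cdot D_j=rd_j-r_j\geq0,$$
so $d_j\geq1$. Corollary \ref{cor nonnegative} gives $K_X\cdot e=-1$, and hence
$$-1-m=(K_X+C)\cdot e=r(2p_a(C)-2)+\sum_jr_j(d_j-1).$$
Here $p_a(C)$ is the same in $X$ and in $(V,J)$, by adjunction. The equation forces $p_a(C)=0$, so $C$ is a $(-n)$-curve with $n\geq2$. Lemma \ref{lem bound}, applied to $\FF$, gives $m\leq r$. The last equation and the equalities $e^2=K_X\cdot e=-1$ now read
\begin{align}
\sum_jr_j(d_j-1)&=2r-m-1,\label{eq 1}\\
\sum_jr_j(rd_j-r_j)&=rm-1,\label{eq 2}\\
\sum_jr_j&=(n-2)r+1.\label{eq 3}
\end{align}
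All summands on the left are nonnegative.

Suppose that $r_j>r$ for some $j$. Then $d_j\geq2$, and \eqref{eq 1} gives $d_j=2$ and $2r-r_j\geq m+1$. So $r_j(rd_j-r_j)>rm$, contradicting \eqref{eq 2}. Therefore $r_j\leq r$ for all $j$. Subtracting $r$ times \eqref{eq 1} from \eqref{eq 2}, we find
$$0\leq\sum_jr_j(r-r_j)=r-1-2r(r-m).$$
Since $m\leq r$, it follows that $m=r$ and $\sum_jr_j(r-r_j)=r-1$.

If $r=1$, then all $r_j$ equal $1$. By \eqref{eq 1} and \eqref{eq 3}, there are $n-1$ curves $D_j$, each with $d_j=1$.

If $r\geq2$, each index with $r_j<r$ contributes at least $r-1$ to $\sum_jr_j(r-r_j)$. So there is exactly one such index, which we call $0$. By \eqref{eq 3}, we have $r_0=1$ and there are $n-2$ further indices. The right side of \eqref{eq 1} is $r-1$, so $d_j=1$ for $j\neq0$ and $d_0=r$.
\end{proof}

\section{Classification of torsion exceptional sheaves}\label{section classification}
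\noindent We first prove Theorem \ref{main2}, and then deduce Theorem \ref{main1} and Corollary \ref{main cor}. As before, $\EE$ is a torsion exceptional sheaf on $X$ and $e=c_1(\EE)$.

\begin{lem}\label{lem kodaira}
If $\kappa(X)\geq0$, then $X$ contains a $(-1)$-curve $D$ with $e\cdot D\leq0$.
\end{lem}

\begin{proof}
Factor the morphism $\pi\colon X\to Y$ to the minimal model into blow-ups. Then $K_X=\pi^*K_Y+E_1+\cdots+E_t$, where the $E_i$ are the total transforms of the exceptional curves. Each $\OO_{E_i}$ is a torsion exceptional sheaf. So $e$ and all $E_i$ are exceptional classes by Corollary \ref{cor nonnegative}. Since $K_Y$ is nef and $K_X\cdot e=-1$, we have $e\cdot E_i<0$ for some $i$. Lemma \ref{lem area} gives $e=E_i$. As $E_i\cdot E_j=-\delta_{ij}$, the exceptional curve of the last blow-up has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
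By Lemma \ref{lem kodaira} we may assume that $p_g(X)=0$. Then the intersection form on $H_2(X,\bR)$ has signature $(1,b_2-1)$.

Suppose that the theorem fails for $\EE$. By Proposition \ref{prop negative}, every curve $C$ with $e\cdot C<0$ is then a $(-n)$-curve with $n\geq3$. Let $\Sigma$ be the set of exceptional classes $E$ with
$$E\cdot e=0,\qquad H\cdot E<H\cdot e.$$
For each such curve $C$, the classes $D_1,\ldots,D_{n-2}$ of Proposition \ref{prop negative} belong to $\Sigma$. Since $e^2=-1$, at least one such curve exists, so $\Sigma$ is nonempty. Choose $E\in\Sigma$ minimizing the positive integer $H\cdot E$.

Write $E$ as a sum of curves on $X$. If there were only one summand, it would be a $(-1)$-curve orthogonal to $e$, contrary to our assumption. So there are at least two summands. Since $E^2<0$, one of them is a curve $C$ with
\begin{equation}\label{eq C}
E\cdot C<0,\qquad H\cdot C<H\cdot E.
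\end{equation}
We derive a contradiction for either sign of $e\cdot C$.

\medskip
\noindent{\bf Case 1.} $e\cdot C\geq0$.

By Corollary \ref{cor nonnegative}, there is a tame $J$ for which $C$ is a $J$-curve and $e$ is the class of an embedded $J$-sphere $D$. Write $E=R_1+\cdots+R_l$ as a sum of $J$-spheres. By \eqref{eq C}, one of these is $C$, and $l\geq2$. Hence
$$H\cdot R_i<H\cdot E<H\cdot e$$
for all $i$. In particular $R_i\neq D$, so $R_i\cdot e\geq0$. As $E\cdot e=0$, we get $R_i\cdot e=0$ for all $i$.

Since $K_X\cdot E=-1$, some summand $R$ has $K_X\cdot R<0$. By Theorem \ref{thm J}(2) we have $R^2\geq-1$. Moreover $R$ is embedded if $R^2\leq0$, because $R^2+K_X\cdot R$ is even.

If $R^2=-1$, then $R\in\Sigma$, contradicting the choice of $E$.

If $R^2=0$, then Theorem \ref{thm J}(3) writes the class of $R$ as a sum of $J$-spheres, one of which meets $D$. Since $R\cdot D=0$, one of them must equal $D$. So $H\cdot R\geq H\cdot e$, a contradiction.

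If $R^2\geq1$, put $H'=H+(H\cdot e)e$. Then $(H')^2=H^2+(H\cdot e)^2>0$, and the signature of the intersection form gives
$$(H\cdot R)^2=(H'\cdot R)^2\geq(H')^2R^2>(H\cdot e)^2.$$
This is again a contradiction.

\medskip
\noindent{\bf Case 2.} $e\cdot C=-m<0$.

Now $C$ is a $(-n)$-curve with $n\geq3$. In the notation of Proposition \ref{prop negative},
$$e=D_0+mA,\qquad A=C+D_1+\cdots+D_{n-2}.$$
The disjoint curves $D_1,\ldots,D_{n-2}$ in $(V,J)$ each meet $C$ transversally at one point. Smooth these nodes, replacing $zw=0$ by $zw=\epsilon$ in holomorphic coordinates and cutting off $\epsilon$ away from the node. For small $\epsilon$ this gives an embedded symplectic sphere of class $A$. Since $D_1\in\Sigma$, we have $H\cdot E\leq H\cdot D_1<H\cdot A$. So Lemma \ref{lem area} gives $E\cdot A\geq0$.

The class $E$ is different from every $D_i$, because $E\cdot C<0<D_i\cdot C$. Hence $E\cdot D_i\geq0$ for all $i\geq0$, by the same lemma. From $E\cdot e=0$ we conclude that
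\begin{equation}\label{eq orthogonal}
E\cdot D_0=E\cdot A=0.
\end{equation}
Since $E\cdot C<0$, there must be an index $i\geq1$ with $E\cdot D_i\geq1$.

If $m=1$, the conclusion of Proposition \ref{prop negative} is symmetric in $D_0,\ldots,D_{n-2}$. So the proof of \eqref{eq orthogonal} applies with $D_0$ and $D_i$ interchanged. It gives $E\cdot D_i=0$, a contradiction.

If $m\geq2$, then $A^2=-2$ and $A\cdot D_0=m$ give $(A+mD_0)^2=m^2-2>0$. The nonzero class $E+D_i$ is orthogonal to $A+mD_0$, so its square is negative. But $(E+D_i)^2=-2+2E\cdot D_i\geq0$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use induction on the Picard number of $X$ and, for fixed $X$ and $H$, on the positive integer $H\cdot e$. Theorem \ref{main2} leaves three possibilities.

If $e\cdot D<0$ for a $(-1)$-curve $D$, then $\EE$ is a line bundle on $D$ by Lemma \ref{lem -1}(1).

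If $e\cdot D=0$ for a $(-1)$-curve $D$, then by Lemma \ref{lem -1}(2) the sheaf $\EE$ is obtained by a step (B) from a surface of smaller Picard number.

If $e\cdot C<0$ for a $(-2)$-curve $C$, then by Lemma \ref{lem -2} it is obtained by a step (T) from a torsion exceptional sheaf $\EE'$ with
$$H\cdot c_1(\EE')=H\cdot e+(e\cdot C)(H\cdot C)<H\cdot e.$$
In the last two cases the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
(1) By Lemma \ref{lem support}(1) and adjunction, the support consists of $(-1)$-curves and $(-2)$-curves. One of them meets $e$ negatively. If it is a $(-1)$-curve, we are done by Lemma \ref{lem -1}(1). Otherwise Lemma \ref{lem -2} replaces $e$ by a strictly smaller effective divisor, and we repeat the argument.

(2) Apply Lemmas \ref{lem kodaira} and \ref{lem -1} repeatedly.

(3) Both properties hold for a line bundle on a $(-1)$-curve, and both are preserved by (T) and (B).

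(4) All surfaces $X_i$ in Theorem \ref{main1} are rational, and every rational surface has a full exceptional collection \cite{O}. Apply this to the contraction of the curve supporting $\EE_0$. The blow-up formula, followed by a tensor product with a line bundle, gives a full exceptional collection containing $\EE_0$. Membership in such a collection is preserved by autoequivalences and, again by the blow-up formula, by pull-backs along blow-ups.

Finally, a step (T) reflects the first Chern class in a $(-2)$-curve, and a step (B) pulls it back. So every first Chern class has the stated form. Conversely, the first Chern classes of torsion exceptional sheaves are closed under these reflections by Lemma \ref{lem -2}, and under pull-backs by Subsection \ref{subsection operations}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJ} P. Cao and C. Jiang, \emph{Torsion exceptional sheaves on weak del Pezzo surfaces of Type A}, J. Algebra 499 (2018); arXiv:1605.01280.

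\bibitem{HP} A. Hochenegger and D. Ploog, \emph{Rigid divisors on surfaces}, Izv. Math. 84 (2020); arXiv:1607.08198.

\bibitem{IOU} A. Ishii, S. Okawa, and H. Uehara, \emph{Exceptional collections on $\Sigma_2$}, arXiv:2107.03051.

\bibitem{IU} A. Ishii and H. Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005), 385--435.

\bibitem{KO} S. A. Kuleshov and D. O. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995), 479--513.

\bibitem{M} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{MO} D. McDuff and E. Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015), 231--286.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

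\bibitem{OU} S. Okawa and H. Uehara, \emph{Exceptional sheaves on the Hirzebruch surface $\bF_2$}, Int. Math. Res. Not. (2015); arXiv:1409.7813.

\bibitem{O} D. O. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem{Pin} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008), 431--455.

\bibitem{Pir} D. Pirozhkov, \emph{Admissible subcategories supported on curves}, arXiv:2506.16567.

\bibitem{Po} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969), 451--459.

\bibitem{RR} J.-P. Ramis and G. Ruget, \emph{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES 38 (1970), 77--91.

\bibitem{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

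\bibitem{W} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{Z} S. Zhang, \emph{Note on applications of toric systems on surfaces}, arXiv:1710.05274.

\end{thebibliography}

\end{document}
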